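\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem~\ref{main}}
\newtheorem*{thmB}{Theorem~\ref{sharp}}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
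\newcommand{\RG}{\mathbf R\Gamma}

\begin{document}
\title[A sharp Brian\c{c}on-Skoda theorem with coefficients]{A sharp Brian\c{c}on-Skoda theorem with coefficients for pseudo-rational rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be an ideal of height $g$ and analytic spread $\ell$ in a local ring, and let $J$ be a reduction of $I$. For Cohen-Macaulay F-rational rings and $g<\ell$, Aberbach and Hosry proved that $\overline{I^\ell}\subseteq JI_{\ell-1}$, where $I_{\ell-1}$ collects the primary components of $I$ of height less than $\ell$. We extend this to all higher powers and to pseudo-rational rings of any characteristic, with a smaller ideal of coefficients. For every $1\le g<\ell$ we then determine exactly which containments $\overline{I^{\ell+w}}\subseteq J^iI^{(j)}$, $i\geq1$, hold in all such rings. In particular, the two coefficient theorems of Aberbach and Huneke for regular rings are false for F-rational rings of every prime characteristic, and for rational singularities.
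\end{abstract}
\maketitle

\section{Introduction}

By a ring we always mean a commutative Noetherian ring with $1$.

Let $I$ be an ideal of analytic spread $\ell$ in a local ring $R$, and let $J$ be a reduction of $I$. The Brian\c{c}on-Skoda theorem compares the integral closures of the powers of $I$ with the powers of $J$. It was proved for convergent power series in \cite{BS}, for regular rings by Lipman and Sathaye \cite{LS}, and for F-rational rings by Aberbach and Huneke \cite{AH3}. The pseudo-rational case, begun by Lipman and Teissier \cite{LT}, was recently completed by Ma, McDonald, R.G. and Schwede:

\begin{theorem}\label{MMRS} \textup{(\cite{MMRS}, Corollary A)} If $R$ is pseudo-rational, then $\overline{I^{\ell+w}}\subseteq J^{w+1}$ for all $w\geq0$.
\end{theorem}

A theorem \emph{with coefficients} replaces $J^{w+1}$ by $J^{w+1}\mathfrak b$ for a suitable ideal $\mathfrak b$. For regular rings containing a field, Aberbach and Huneke found two such theorems (see also Lipman \cite{L}). The first allows one to take for $\mathfrak b$ the symbolic power $I^{(\ell-g)}$ when $I$ is a prime of height $g$ \cite{AH1}. The second uses the coefficient ideal $\mathfrak a(I,J)$ \cite{AH2}, \cite{AHo2}. Much less has been known for F-rational rings. Improving on \cite{AH4}, Aberbach and Hosry \cite{AHo1} showed that $\overline{I^\ell}\subseteq JI_{\ell-1}$ if $R$ is Cohen-Macaulay and F-rational and $\hgt I<\ell$. Here $I_{\ell-1}$ is obtained from $I$ by discarding the primary components of height at least $\ell$.

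Our first result contains both this theorem and Theorem~\ref{MMRS}. Write $J_{<\ell}$ for the ideal of elements that belong to $JR_P$ at every prime $P\supseteq J$ where the analytic spread is less than $\ell$. It is contained in $I_{\ell-1}$.

\begin{thmA}
Let $R$ be a local ring which is pseudo-rational, or Cohen-Macaulay and F-rational, or more generally a birational derived splinter. Let $I$ be a nonzero proper ideal of analytic spread $\ell$, and let $J$ be any reduction of $I$. Then for all $w\geq0$,
$$\overline{I^{\ell+w}}\subseteq J^{w+1}\bigl(J_{<\ell}\cap(J:\overline I)\bigr).$$
\end{thmA}

When $R$ is pseudo-rational with a canonical module, Theorem~\ref{canonical} restricts the coefficients further. For $\m$-primary ideals it identifies the smallest ideal of coefficients containing $J$.

For a prime $I$ of height $g<\ell$, Theorem~\ref{main} puts the coefficients in $I$, while in a regular ring containing a field they lie in $I^{(\ell-g)}$. The natural hope is that the exponent $\ell-g$ is also correct for F-rational rings. We show that the correct exponent is $1$, however large $\ell-g$ may be. Below, \emph{(F-)rational} means F-rational in characteristic $p$, and with rational singularities in characteristic $0$.

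\begin{thmB}
Let $k$ be an algebraically closed field, and let $1\le g<\ell$ and $w\geq0$. There are an (F-)rational local ring essentially of finite type over $k$, a prime ideal $I$ of height $g$ and analytic spread $\ell$, and a minimal reduction $J$ of $I$, such that
$$\overline{I^{\ell+w}}\not\subseteq J^{w+2}+JI^{(w+2)}.$$
\end{thmB}

Together, the two theorems decide every containment $\overline{I^{\ell+w}}\subseteq J^iI^{(j)}$ with $i\geq1$, for ideals whose minimal primes have height $g<\ell$. It holds in all pseudo-rational rings exactly when $i\le w+1$ and $i+j\le w+2$ (Theorem~\ref{range}). We also show that the theorem of \cite{AH1} already fails for an isolated (F-)rational singularity of dimension three (Example~\ref{three}), and that the coefficients need not lie in $\mathfrak a(I,J)$ (Theorem~\ref{coeff}).

\section{Preliminary results}

We fix notation and record the one property of the singularities that Section 3 uses.

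Let $I$ be a proper ideal of a local ring $(R,\m)$, with integral closure $\overline I$. An ideal $J\subseteq I$ is a \textit{reduction} of $I$ if $I\subseteq\overline J$, or equivalently if $JI^s=I^{s+1}$ for some $s$. The \textit{analytic spread} $\ell(I)$ is the dimension of $\bigoplus_s I^s/\m I^s$. It is at most $\dim R$, and it is unchanged on passing to a reduction or a power. If $R/\m$ is infinite, every reduction of $I$ contains a reduction with $\ell(I)$ generators. We put
$$I_j=\bigcap_{\hgt P\le j}(IR_P\cap R),\qquad I^{(j)}=\bigcap_{P\text{ minimal over }I}(I^jR_P\cap R).$$
Thus $I_j$ is the intersection of the primary components of $I$ of height at most $j$. The \textit{coefficient ideal} $\mathfrak a(I,J)$ is the largest ideal $\mathfrak b$ with $I\mathfrak b=J\mathfrak b$.

A local ring of characteristic $p$ is \textit{F-rational} if its parameter ideals are tightly closed. Such a ring is a normal domain. A local ring of dimension $d$ is \textit{pseudo-rational} \cite{LT} if it is normal, Cohen-Macaulay and analytically unramified, and the map
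\begin{equation}\label{inj}
H^d_\m(R)\longrightarrow H^d_\m(\RG(Y,\cO_Y))
\end{equation}
is injective for every proper birational $Y\to\Spec R$ with $Y$ normal. Excellent F-rational rings \cite{Sm} and rational singularities in characteristic zero \cite{LT} are pseudo-rational.

\begin{definition} (\cite{Ly}; see \cite{MMRS}, Section 3) A domain $R$ is a \textit{birational derived splinter} if $R\to\RG(Y,\cO_Y)$ has a left inverse in the derived category $D(R)$ whenever $Y$ is the blowup of a nonzero ideal.
\end{definition}

We use duality in the following form. Let $R$ be Cohen-Macaulay local of dimension $d$, with canonical module $\omega$. Let $\pi:Y\to\Spec R$ be the blowup of an ideal containing a nonzerodivisor. The complex $\pi^!\omega$ has no cohomology in negative degrees, and we set $\omega_Y=\mathcal H^0(\pi^!\omega)$. For a line bundle $L$ on $Y$,
\begin{equation}\label{dual}
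\Hom_{D(R)}(\RG(Y,L^{-1}),\omega)=H^0(Y,\omega_Y\otimes L),
\end{equation}
and the Matlis dual of this module is $H^d_\m(\RG(Y,L^{-1}))$. The trace $H^0(Y,\omega_Y)\to\omega$ is injective, because $\omega_Y$ has no nonzero section supported on the exceptional divisor.

The pseudo-rational case of the next lemma is in \cite{MMRS}. We include the proof, which combines arguments of Smith \cite{Sm} and Kov\'acs \cite{Ko}, to cover F-rational rings that are not excellent.

\begin{lemma}\label{split} A local ring $(R,\m)$ which is pseudo-rational, or Cohen-Macaulay and F-rational, is a birational derived splinter.
\end{lemma}

\begin{proof}[{\bf Proof}] Let $Y$ be the blowup of a nonzero ideal. We first check that (\ref{inj}) is injective. In the pseudo-rational case, apply the definition to the normalization of $Y$, which is finite over $Y$. In the F-rational case, the kernel is stable under Frobenius. It is killed by some $c\ne0$, since the cone of $R\to\RG(Y,\cO_Y)$ is bounded with finitely generated torsion cohomology. Suppose that $[y/x_1\cdots x_d]$ is in the kernel, where $x_1,\dots,x_d$ is a system of parameters. As $R$ is Cohen-Macaulay, $cy^q\in(x_1^q,\dots,x_d^q)$ for all $q=p^e$. Hence $y\in(x_1,\dots,x_d)$, and the class is zero.

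The existence of a left inverse means that $\Hom_{D(R)}(\RG(Y,\cO_Y),R)\to R$ is onto. This can be checked after completion, which does not change (\ref{inj}). So we may assume that $R$ is complete and Cohen-Macaulay. Then $H^0(Y,\omega_Y)\to\omega$ is onto by Matlis duality, hence bijective. Therefore
$$\omega\cong H^0(Y,\omega_Y)\longrightarrow\RG(Y,\pi^!\omega)$$
is a right inverse of the trace. Applying $\mathbf R\!\Hom_R(-,\omega)$ gives the required left inverse.
\end{proof}

The result to be improved is the following.

\begin{theorem}\label{old} \textup{(\cite{AHo1}, Section 3)} If $R$ is a Cohen-Macaulay F-rational local ring and $\hgt I<\ell=\ell(I)$, then every reduction $J$ of $I$ satisfies $\overline{I^\ell}\subseteq JI_{\ell-1}$.
\end{theorem}

\section{The main theorem}

The proof of Theorem~\ref{MMRS} in \cite{MMRS} uses an exact subcomplex of the Buchsbaum-Eisenbud complex on a blowup, and we borrow that construction. The additional step is to extract each coefficient by a map to the Koszul complex. Modulo $J$, the coefficients are then governed by a single top cohomology module.

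\begin{proposition}\label{key} Let $R$ be a domain, let $Y$ be the blowup of a nonzero ideal, and let $\phi:\RG(Y,\cO_Y)\to R$ be a left inverse of the natural map. Let $J=(a_1,\dots,a_n)$ be an ideal such that $L=J\cO_Y$ is invertible. Then there is an ideal $\mathfrak c\supseteq J$ with the following properties.
\begin{itemize}
\item[1.] If $w\geq0$, $z\in R$ and $z\cO_Y\subseteq L^{n+w}$, then $z\in J^{w+1}\mathfrak c$.
\item[2.] The module $\mathfrak c/J$ is a homomorphic image of $H^{n-1}(Y,L^{-1}/\cO_Y)$.
\item[3.] If $\eta:R\to M$ is a map of modules such that $\eta\phi$ factors through $\RG(Y,\cO_Y)\to\RG(Y,L^{-1})$, then $\eta(\mathfrak c)\subseteq JM$.
\end{itemize}
\end{proposition}

\begin{proof}[{\bf Proof}] Let $\Lambda=\mathbb Z[X_1,\dots,X_n]$ act on $R$ by $X_i\mapsto a_i$. For a bounded complex $C$ of finite free $\Lambda$-modules, the projection formula and $\phi$ give a map
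$$\phi_C:\HH^0(Y,C\otimes_\Lambda\cO_Y)\longrightarrow H_0(C\otimes_\Lambda R),$$
which is natural in $C$. If the differentials of $C$ are matrices of linear forms, let $C'$ be the complex on $Y$ with the same differentials and with terms
$$C'_i=C_i\otimes_\Lambda L^{n-1-i}.$$
Here the powers of $L$ are regarded as fractional ideals. Let $U_j$ be the open set where $a_j$ generates $L$. Dividing $C'_i$ by $a_j^{n-1-i}$ identifies $C'|_{U_j}$ with the base change of $C$ along
\begin{equation}\label{chart}
\Lambda\to\Lambda[X_j^{-1}]\to\cO_{U_j},\qquad X_h\mapsto a_h/a_j.
\end{equation}

Let $K$ be the Koszul complex on $X_1,\dots,X_n$. It is split exact over each $\Lambda[X_j^{-1}]$, so $K'$ is exact. Let $\mathcal K\subseteq K'$ be the subcomplex obtained by replacing $K'_n=L^{-1}$ with $\cO_Y$. Then $\mathcal K$ is also a subcomplex of $K\otimes\cO_Y$. Define $\mathfrak c/J$ to be the image of
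$$\HH^0(Y,\mathcal K)\longrightarrow\HH^0(Y,K\otimes\cO_Y)\xrightarrow{\ \phi_K\ }R/J.$$

The quotient $K'/\mathcal K$ is $L^{-1}/\cO_Y$, placed in homological degree $n$. As $K'$ is exact, $\HH^0(Y,\mathcal K)\cong H^{n-1}(Y,L^{-1}/\cO_Y)$. This proves 2.

In the situation of 3, the composite $\HH^0(Y,\mathcal K)\to R/J\to M/JM$ factors through the natural map to $\HH^0(Y,K\otimes L^{-1})$. That map is zero, since $\mathcal K\subseteq K'\subseteq K\otimes L^{-1}$. This proves 3.

For 1, recall that the ideal $(X_1,\dots,X_n)^{w+1}$ has a free resolution
$$G:\quad 0\to G_{n-1}\to\dots\to G_0$$
over $\Lambda$ with linear differentials \cite{BE}. The module $G_0$ has a basis $e_\alpha$, $|\alpha|=w+1$, and the augmentation $G\to\Lambda$ sends $e_\alpha$ to $X^\alpha$. The augmented complex is split exact over each $\Lambda[X_j^{-1}]$, so (\ref{chart}) shows that $G'$ resolves $L^{n+w}$. Thus $z$ determines a class
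$$\zeta\in\HH^0(Y,G')=H^0(Y,L^{n+w}).$$
Since $G$ has length $n-1$, we have $G'\subseteq G\otimes\cO_Y$, and we may apply $\phi_G$ to $\zeta$. Let $\sum r_\alpha e_\alpha$, with $r_\alpha\in R$, represent the result. Naturality for $G\to\Lambda$ gives $\sum r_\alpha a^\alpha=\phi(z)=z$.

It remains to see that $r_\alpha\in\mathfrak c$. Taking the coefficient of $X^\alpha$ is a $\Lambda$-linear map $(X_1,\dots,X_n)^{w+1}\to\mathbb Z=H_0(K)$. Lift it to a homogeneous chain map $c_\alpha:G\to K$. Both complexes are linear, so $c_\alpha$ is given by integer matrices. It sends $e_\alpha$ to $1$ and the other $e_\beta$ to $0$, and it carries $G'$ into $\mathcal K$. By naturality, $r_\alpha+J=\phi_K(c_\alpha\zeta)\in\mathfrak c/J$.
\end{proof}

\begin{definition} For an ideal $J$ and an integer $\ell$, let $J_{<\ell}$ be the intersection of the ideals $JR_P\cap R$ over all primes $P\supseteq J$ with $\ell(JR_P)<\ell$. If there is no such prime, $J_{<\ell}=R$.
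\end{definition}

\begin{theorem}\label{main}
Let $R$ be a local ring which is pseudo-rational, or Cohen-Macaulay and F-rational, or more generally a birational derived splinter. Let $I$ be a nonzero proper ideal of analytic spread $\ell$, and let $J$ be any reduction of $I$. Then for all $w\geq0$,
$$\overline{I^{\ell+w}}\subseteq J^{w+1}\bigl(J_{<\ell}\cap(J:\overline I)\bigr).$$
\end{theorem}

\begin{proof}[{\bf Proof}] Let $Y$ be the blowup of $\mathfrak d=\overline I\cdot\overline{I^{\ell+w}}$. By Lemma~\ref{split}, $R\to\RG(Y,\cO_Y)$ has a left inverse $\phi$ in all three cases. Both factors of $\mathfrak d$ become invertible on $Y$, and an invertible ideal has no proper reduction. Hence $L=I\cO_Y=\overline I\cO_Y$ is invertible and $\overline{I^{\ell+w}}\cO_Y=L^{\ell+w}$.

Let $\mathfrak q$ be the annihilator of the finitely generated module $H^{\ell-1}(Y,L^{-1}/\cO_Y)$. Clearly $\overline I\subseteq\mathfrak q$. Since $I^{\ell+w+1}$ is a reduction of $\mathfrak d$, the fiber of $Y$ over a prime $P\supseteq J$ has dimension $\ell(JR_P)-1$. If $\ell(JR_P)<\ell$, the theorem on formal functions shows that the module vanishes at $P$, so $\mathfrak q\not\subseteq P$. Therefore
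\begin{equation}\label{colon}
J:\mathfrak q\ \subseteq\ J_{<\ell}\cap(J:\overline I).
\end{equation}

The faithfully flat extension $R'=R[t]_{\m R[t]}$ has infinite residue field, so $JR'$ has a reduction $J'$ with $\ell$ generators. The formation of $Y$, $\phi$, $\mathfrak q$ and $J:\mathfrak q$ commutes with this extension, and $J'$ generates the pullback of $L$. Parts 1 and 2 of Proposition~\ref{key} give
$$\overline{I^{\ell+w}}\subseteq (J')^{w+1}(J':\mathfrak qR')\subseteq J^{w+1}(J:\mathfrak q)R'.$$
Now contract to $R$ and use (\ref{colon}).
\end{proof}

\begin{remark} Since $\ell(JR_P)\le\hgt P$, we have $J_{<\ell}\subseteq J_{\ell-1}\subseteq I_{\ell-1}$. So Theorem~\ref{old} follows from the case $w=0$. The new ideal can be strictly smaller even in a regular ring. For $I=J=u(x^2,y^2)$ in $k[[u,x,y]]$ it is $u(x,y)$, while $I_{\ell-1}=(u)$.
\end{remark}

Part 3 of Proposition~\ref{key} gives one more restriction, in terms of a variant of Lipman's adjoint \cite{L}.

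\begin{theorem}\label{canonical} Let $(R,\m)$ be a pseudo-rational local ring of dimension $d$ with canonical module $\omega$. Let $I$ be a nonzero proper ideal, and let $J=(a_1,\dots,a_\ell)$ be a reduction with $\ell=\ell(I)$. Let $Y$ be the normalized blowup of $I$, and put $\mathfrak e=J\omega:_RH^0(Y,I\omega_Y)$. Then for all $w\geq0$,
$$\overline{I^{\ell+w}}\subseteq J^{w+1}\bigl(J_{<\ell}\cap(J:\overline I)\cap\mathfrak e\bigr).$$
If $I$ is $\m$-primary and $d\geq2$, then $\mathfrak e$ is the smallest ideal $\mathfrak b\supseteq J$ such that $\overline{I^{d+w}}\subseteq J^{w+1}\mathfrak b$ for all $w\geq0$.
\end{theorem}

\begin{proof}[{\bf Proof}] As $R$ is analytically unramified, $Y$ is finite over the blowup of $I$ and is the blowup of some $\overline{I^s}$. Take $\phi$, $L$ and $\mathfrak c$ as in Proposition~\ref{key}. The argument for (\ref{colon}) gives $\mathfrak c\subseteq J_{<\ell}\cap(J:\overline I)$. Let $\eta\in H^0(Y,I\omega_Y)$, viewed as a map $R\to\omega$. By (\ref{dual}) it extends to a map $\RG(Y,L^{-1})\to\omega$. The restriction of this extension to $\RG(Y,\cO_Y)$ equals $\eta\phi$, since the two agree on $R$ and the trace $H^0(Y,\omega_Y)\to\omega$ is injective. Hence $\mathfrak c\eta\subseteq J\omega$. Thus $\mathfrak c\subseteq\mathfrak e$, which proves the first assertion.

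Now let $I$ be $\m$-primary, let $\mathfrak b$ be as in the statement, and let $r\in\mathfrak e$. Put $a=a_1\cdots a_d$. The class $[r\eta/a]\in H^d_\m(\omega)$ is zero for every $\eta\in H^0(Y,I\omega_Y)$. By duality, $[r/a]$ is killed by the second map in the exact sequence
$$H^{d-1}(Y,L^{-1})\longrightarrow H^{d-1}(\Spec R\setminus\{\m\},\cO)=H^d_\m(R)\longrightarrow H^d_\m(\RG(Y,L^{-1})).$$
Computing the first term with the affine cover $U_1,\dots,U_d$, we find $t\geq2$ and $z\in\overline{I^{dt-1}}$ with $[r/a]=[z/a^t]$. The $a_i$ form a regular sequence, so $z-ra^{t-1}\in(a_1^t,\dots,a_d^t)$. On the other hand,
$$z\in J^{d(t-1)}\mathfrak b\subseteq a^{t-1}\mathfrak b+(a_1^t,\dots,a_d^t).$$
It follows that $r\in\mathfrak b+\bigl((a_1^t,\dots,a_d^t):a^{t-1}\bigr)=\mathfrak b+J=\mathfrak b$.
\end{proof}

\section{Sharpness for F-rational rings}

We now test the theorems known for regular rings on F-rational rings. The first is stated here only for prime ideals.

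\begin{theorem}\label{regular} Let $R$ be a regular local ring containing a field, let $I$ be an ideal of analytic spread $\ell$ with reduction $J$, and let $w\geq0$.
\begin{itemize}
\item[1.] \textup{(\cite{AH1})} If $I$ is a prime of height $g$, then $\overline{I^{\ell+w}}\subseteq J^{w+1}I^{(\ell-g)}$.
\item[2.] \textup{(\cite{AH2}, \cite{AHo2})} If $R$ is complete, then $\overline{I^{\ell+w}}\subseteq J^{w+1}\mathfrak a(I,J)$.
\end{itemize}
\end{theorem}

From now on $k$ is an algebraically closed field of any characteristic, and varieties over $k$ are integral. Smooth varieties and normal toric varieties are (F-)rational. So is any variety smooth over an (F-)rational one (see \cite{V} for characteristic $p$). We call a variety \textit{semiprojective} if it has a projective morphism to an affine variety, and a sheaf \textit{acyclic} if its higher cohomology vanishes.

The following lemma is a version of known results on high Veronese subrings; compare \cite{Si}, Proposition 3.1, and \cite{KK}.

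\begin{lemma}\label{cone} Let $Y$ be an (F-)rational semiprojective variety with $\cO_Y$ acyclic, and let $H$ be an ample line bundle on $Y$. Then for $s\gg0$ the finitely generated $k$-algebra $R=\bigoplus_{j\geq0}H^0(Y,H^{sj})$ is (F-)rational.
\end{lemma}

\begin{proof}[{\bf Proof}] Let $W=\Spec_Y\bigoplus_{j\geq0}H^{sj}$, an (F-)rational variety. The natural map $W\to\Spec R$ is proper, and it identifies the complement of the zero section with the complement of $V(R_+)$. For $s\gg0$, Serre vanishing gives $\RG(W,\cO_W)=R$. In characteristic zero we conclude by composing with a resolution of $W$.

In characteristic $p$, the Frobenius trace $F_*\omega_Y\to\omega_Y$ is onto, as $Y$ is F-rational. Let $\mathcal N$ be its kernel. Take $s$ so large that $\omega_Y\otimes H^{sj}$ and $\mathcal N\otimes H^{sj}$ are also acyclic for all $j\geq1$. By duality, $\RG(W,\omega_W)$ is a dualizing complex for $R$. Hence $R$ is Cohen-Macaulay, with
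$$\omega_R=\bigoplus_{j\geq1}H^0(Y,\omega_Y\otimes H^{sj}).$$
The Frobenius trace of $R$ maps $(\omega_R)_{pj}$ to $(\omega_R)_j$ by the trace of $Y$ twisted by $H^{sj}$. This map is onto for all $j\geq1$, by the choice of $s$.

By Smith's criterion \cite{Sm}, in its dual form, it suffices to show that a nonzero submodule $N\subseteq\omega_R$ stable under the trace equals $\omega_R$. Since $R$ is F-rational off $V(R_+)$, a power of $R_+$ kills $\omega_R/N$. So $N$ contains $(\omega_R)_j$ for all large $j$. Applying the trace repeatedly, we see that it contains $(\omega_R)_j$ for all $j\geq1$.
\end{proof}

This already gives a counterexample to part 1 of Theorem~\ref{regular} for (F-)rational rings. Its dimension is the least possible, since Theorem~\ref{main} covers the case $\ell-g\le1$. The ring is a diagonal subalgebra of a bigraded hypersurface, of the kind studied in \cite{KSSW}.

\begin{example}\label{three} Let $T\subset\PP^2\times\PP^1$ be a smooth surface of bidegree $(4,1)$, and let $A=\bigoplus_{j\geq0}H^0(T,\cO_T(j,j))$. The sequences
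$$0\to\cO(j-4,j-1)\to\cO(j,j)\to\cO_T(j,j)\to0$$
show that $\cO_T$ is acyclic and that $A$ is generated by $A_1$. They also give $A_j=H^0(\PP^2\times\PP^1,\cO(j,j))$ for $j\le3$. Choose $x_1,x_2,x_3\in A_1$ with no common zero on $T$. They do have a common zero on the threefold $\PP^2\times\PP^1$, so $A_3\neq\sum x_iA_2$.

By Lemma~\ref{cone}, for $s\gg0$ the ring $R=\bigoplus_jA_{sj}$ is an isolated (F-)rational singularity of dimension three. Let $f\in A_{s-1}$ define a smooth irreducible curve on $T$. Then $I=fA\cap R=fA_1R$ is a prime of height one. It has the reduction $J=(fx_1,fx_2,fx_3)$, whose generators are algebraically independent and of the same degree. So its analytic spread at $R_+$ is $3$. Since $I^{(2)}\cap A_{2s}=f^2A_2$, we get
$$JI^{(2)}\cap A_{3s}=f^3\sum x_iA_2\ \subsetneq\ f^3A_3\subseteq I^3.$$
Thus $I^3\not\subseteq JI^{(2)}$. The ideals are homogeneous, so this persists on localizing at $R_+$.
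\end{example}

To treat all $g$, $\ell$ and $w$, we construct (F-)rational graded rings with prescribed pieces of degrees $0$ and $1$. The double cover in the proof plays the role of the fractional divisors used by Watanabe \cite{W} to separate F-rationality from F-regularity.

\begin{proposition}\label{realize} Let $X$ be an (F-)rational semiprojective variety, and let $\cG\neq0$ be a vector bundle on $X$. Assume that $\cO_X$ and $\cG$ are acyclic. Let $a_1,\dots,a_\ell\in S=H^0(X,\cO_X)$ be a system of parameters at a maximal ideal $\n$ of $S$. Let $\cP$ be the ideal sheaf of a subvariety of codimension $g\geq1$. Assume that no $\cO_X/\cP^j$ has embedded points, and that $(a_1,\dots,a_\ell)\cO_X$ is a reduction of $\cP$.

Then there is an $\mathbb N$-graded (F-)rational domain $R$ of finite type over $k$, with $R_0=S$ and $R_1=H^0(X,\cG)$, in which $J=(a_1,\dots,a_\ell)R$ and $I=\overline J$ have the following properties.
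\begin{itemize}
\item[1.] $I$ is a prime of height $g$, and its analytic spread at $\m=\n+R_+$ is $\ell$.
\item[2.] Each $I^{(j)}$ is homogeneous and contained in $\overline{I^j}$, and $I^{(j)}\cap R_1=H^0(X,\cP^j\cG)$.
\end{itemize}
\end{proposition}

\begin{proof}[{\bf Proof}] Let $P=\operatorname{Proj}_X\Sym\cG$ and $\xi=\cO_P(1)$. Then $\cO_P$ and $\xi$ are acyclic, with global sections $S$ and $H^0(X,\cG)$. Choose an ample line bundle $H$ on $P$ such that $H$ and $H\otimes\xi^{-2}$ are globally generated, and such that $H^j$ and $H^j\otimes\xi$ are acyclic for all $j\geq1$. Generating sections of $H\otimes\xi^{-2}$ give a locally split injection $\xi^2\to V=H^{\oplus e}$. Use it to make
$$\mathcal A=\Sym V\oplus(\xi\otimes\Sym V)$$
into a $\Sym V$-algebra, and put $Y=\Spec_P\mathcal A$.

Locally on $P$ we have $\mathcal A\cong\cO_P[v,y_1,\dots,y_e]/(v^2-y_1)$, a polynomial algebra. So $Y$ is an (F-)rational variety. It is finite over $\Spec_P\Sym V$, which is closed in the product of $P$ with an affine space because $V$ is globally generated. Hence $Y$ is semiprojective. By the choice of $H$, the sheaf $\cO_Y$ is acyclic. The pullback of $H$ under the affine map $Y\to P$ is ample.

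Let $R$ and $W$ be given by Lemma~\ref{cone} and its proof. Thus $W=\Spec_P\mathcal B$ and $R=H^0(P,\mathcal B)$, where $\mathcal B=\mathcal A\otimes\Sym(H^s)$. We regrade $\mathcal B$ and $R$ by giving $\xi$ degree $1$, and $V$ and $H^s$ degree $2$. Then $\mathcal B_0=\cO_P$ and $\mathcal B_1=\xi$, so $R_0$ and $R_1$ are as required.

The map $W\to X$ is smooth with geometrically integral fibers. Hence $\cP\cO_W$ defines a subvariety of codimension $g$, and its generic point $\eta$ is the only associated point of $\cO_W/\cP^j\cO_W$ for $j\geq1$. Let $\mathfrak p=H^0(W,\cP\cO_W)$ be the image of $\eta$ in $\Spec R$. As $\eta$ is not in the zero section of $W\to Y$, we have $R_{\mathfrak p}=\cO_{W,\eta}$. Thus $\hgt\mathfrak p=g$ and
$$\mathfrak p^{(j)}=H^0(W,\cP^j\cO_W)=H^0(P,\cP^j\mathcal B).$$
This ideal is homogeneous, and its part of degree one is $H^0(P,\cP^j\xi)=H^0(X,\cP^j\cG)$.

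Every valuation ring between $R$ and its fraction field has a center on $W$, and $\cP$ and $J$ generate the same ideal in it. So $\mathfrak p^{(j)}\subseteq\overline{J^j}$. Since $J\subseteq\mathfrak p$, we get $\mathfrak p=I$. Finally, $J$ has $\ell$ generators and maps onto a parameter ideal of the $\ell$-dimensional quotient $S_\n$ of $R_\m$. Hence its analytic spread at $\m$ is $\ell$.
\end{proof}

\begin{remark}\label{local} Let $\mathfrak d$ be a homogeneous ideal of this ring $R$, and suppose that $z\in R_1$ lies in $\mathfrak dR_\m$. Comparing terms of degree one shows that $uz\in\mathfrak d\cap R_1$ for some $u\in S\setminus\n$.
\end{remark}

\begin{theorem}\label{sharp}
Let $k$ be an algebraically closed field, and let $1\le g<\ell$ and $w\geq0$. There are an (F-)rational local ring essentially of finite type over $k$, a prime ideal $I$ of height $g$ and analytic spread $\ell$, and a minimal reduction $J$ of $I$, such that
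$$\overline{I^{\ell+w}}\not\subseteq J^{w+2}+JI^{(w+2)}.$$
\end{theorem}

\begin{proof}[{\bf Proof}] Put $n=\ell-g+1\geq2$, $r=w+1$ and $N=n+w$. Let $S'=k[a_1,\dots,a_n]\subseteq S=k[a_1,\dots,a_\ell]$ be polynomial rings, with homogeneous maximal ideals $\n'$ and $\n$.

\smallskip
\textit{Step 1: a bundle on the blowup of a point.} Let $A$ be the $r\times N$ matrix whose $i$th row has $a_1,\dots,a_n$ in columns $i,\dots,i+n-1$, and zeros elsewhere. It has rank $r$ at every nonzero point of $k^n$, so its maximal minors generate an ideal of grade $n=N-r+1$. The Buchsbaum-Rim complex of $A$ is therefore a resolution (\cite{E}, Theorem A2.10). In particular, the kernel of $A:(S')^N\to(S')^r$ is nonzero and is generated by vectors of forms of degree $r=w+1$. Fix a nonzero such vector $z_0$. As $A$ is injective on vectors of forms of degree at most $w$, every $v\in(S')^N$ satisfies
\begin{equation}\label{order}
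Av\in(\n')^{w+2}(S')^r\quad\Longrightarrow\quad v\in(\n')^{w+1}(S')^N.
\end{equation}

Let $B$ be the blowup of $\Spec S'$ at $\n'$, with exceptional divisor $E\cong\PP^{n-1}$. The matrix $A$ gives a surjection
$$\cO_B((n-1)E)^N\longrightarrow\cO_B((n-2)E)^r.$$
Let $\cE$ be its kernel, and let $\cF$ be the preimage of the subsheaf $\cO_B^r$. We get an exact sequence of vector bundles
$$0\to\cE\to\cF\xrightarrow{\ A\ }\cO_B^r\to0.$$
For $0\le j\le n-1$, the sheaf $\cO_B(jE)/\cO_B$ is filtered by the sheaves $\cO_{\PP^{n-1}}(-i)$ with $1\le i\le j$, so all its cohomology groups vanish. It follows that $\cF$ is acyclic, with $H^0(B,\cF)=(S')^N$. The entries of $z_0$ vanish to order $w+1$ along $E$, and $Az_0=0$. Hence
\begin{equation}\label{deep}
z_0\in H^0\bigl(B,\cE(-(n+w)E)\bigr).
\end{equation}

\smallskip
\textit{Step 2: the variety $X$.} (For $g=1$, Steps 2 and 3 simply give $X=B$ and $\cG=\cF$.) Consider $B\times\mathbb A^{g-1}\times\PP^{g-1}$, with coordinates $a_{n+1},\dots,a_\ell$ on the second factor and $y_1,\dots,y_g$ on the third. Twists by integers refer to the third factor. Let $X$ be the cyclic cover
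$$b^g=y_1\cdots y_g\,a_na_{n+1}\cdots a_\ell,$$
where $b$ is a section of $\cO_X(1)$. Its sheaf of algebras is $\bigoplus_{i=0}^{g-1}\cO(-i)$. Thus $X$ is semiprojective, $\cO_X$ is acyclic, and $H^0(X,\cO_X)=S$.

On a standard chart, $X$ is the hypersurface in affine space on which $b^g$ equals a nonconstant squarefree monomial in the other coordinates. Its singular points lie where at least two variables of the monomial vanish. So it is a normal toric variety, and $X$ is (F-)rational.

Let $\cP$ be the ideal sheaf generated by $a_1,\dots,a_\ell$ and $b$. The equation of $X$ shows that $(a_1,\dots,a_\ell)\cO_X$ is a reduction of $\cP$. On a chart where $a_h$ defines $E$, give degree $1$ to $a_h,a_{n+1},\dots,a_\ell,b$, and degree $0$ to the remaining coordinates. The coordinate ring becomes a graded domain, generated in degree one over its part of degree zero. Its grading extends that of $S$, and $\cP$ is the ideal of elements of positive degree. Hence $\cP$ is prime, its powers are primary, and $H^0(X,\cP^j)=\n^j$. It defines $E\times\PP^{g-1}$, which has codimension $g$.

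\smallskip
\textit{Step 3: the bundle $\cG$.} Let $q:X\to B$ be the projection. Let $\mu_1=b^{g-1},\mu_2,\dots,\mu_c$ be the monomials of degree $g-1$ in $b,y_1,\dots,y_g$. They define an exact sequence
$$0\to\mathcal M\to\cO_X^c\to\cO_X(g-1)\to0.$$
The cohomology of $\PP^{g-1}$ shows that $\mathbf Rq_*\cO_X=\cO_B\otimes_{S'}S$, and that $\mathbf Rq_*\cO_X(g-1)$ is the free module over this algebra on $\mu_1,\dots,\mu_c$. So $\mathbf Rq_*\mathcal M=0$. Define
$$\cG=(q^*\cF\otimes\cO_X^c)/(q^*\cE\otimes\mathcal M).$$
This is a vector bundle, because of the exact sequence
$$0\to(q^*\cE)(g-1)\to\cG\xrightarrow{\ \epsilon\ }(\cO_X^r)^c\to0.$$
By the projection formula, all cohomology groups of $q^*\cE\otimes\mathcal M$ vanish. So $\cG$ is acyclic and $H^0(X,\cG)=(S^N)^c$. On global sections, $\epsilon$ applies $A$ to each of the $c$ components.

\smallskip
\textit{Step 4: the element.} Let $R$, $I$ and $J$ be given by Proposition~\ref{realize}, and put
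$$z=(z_0,0,\dots,0)\in(S^N)^c=R_1.$$
This is the section $z_0b^{g-1}$ of $(q^*\cE)(g-1)$. By (\ref{deep}), it is a section of $\cP^{n+w+g-1}\cG=\cP^{\ell+w}\cG$. Hence $z\in\overline{I^{\ell+w}}$.

Let $\psi:R_1\to(S')^N$ take the first component and set $a_{n+1},\dots,a_\ell$ equal to zero. If $v\in I^{(w+2)}\cap R_1$, then the entries of $\epsilon(v)$ lie in $H^0(X,\cP^{w+2})=\n^{w+2}$. By (\ref{order}), the entries of $\psi(v)$ lie in $(\n')^{w+1}$. The generators of $J$ belong to $R_0$, so
$$\psi\bigl((J^{w+2}+JI^{(w+2)})\cap R_1\bigr)\subseteq(\n')^{w+2}(S')^N.$$
For $u\in S\setminus\n$, however, $\psi(uz)$ has the nonzero component $u(0)z_0$ in degree $w+1$. By Remark~\ref{local}, $z\notin(J^{w+2}+JI^{(w+2)})R_\m$. So $R_\m$ is the required ring.
\end{proof}

\begin{theorem}\label{range} Fix an algebraically closed field $k$ and integers $1\le g<\ell$, $w\geq0$, $i\geq1$ and $j\geq0$. The following are equivalent.
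\begin{itemize}
\item[1.] $i\le w+1$ and $i+j\le w+2$.
\item[2.] $\overline{I^{\ell+w}}\subseteq J^iI^{(j)}$ whenever $I$ is an ideal of analytic spread $\ell$ in a pseudo-rational local ring, the minimal primes of $I$ have height $g$, and $J$ is a reduction of $I$.
\item[3.] The same holds whenever, in addition, $I$ is prime and the ring is (F-)rational and essentially of finite type over $k$.
\end{itemize}
\end{theorem}

\begin{proof}[{\bf Proof}] Assume 1, and let $I$ and $J$ be as in 2. Since $g<\ell$, we have $J_{<\ell}\subseteq I^{(1)}$. Theorem~\ref{main} gives
$$\overline{I^{\ell+w}}\subseteq J^{w+1}I^{(1)}\subseteq J^iI^{(w+2-i)}\subseteq J^iI^{(j)}.$$
So 1 implies 2, and 3 is a special case of 2. If $i\geq w+2$, then $J^iI^{(j)}\subseteq J^{w+2}$. If $i+j\geq w+3$, then $J^iI^{(j)}\subseteq JI^{(w+2)}$. In both cases 3 fails, by Theorem~\ref{sharp}.
\end{proof}

We turn to part 2 of Theorem~\ref{regular}. The coefficient ideal lies in $J^s:I^s$ for every $s$, and Theorem~\ref{main} puts the coefficients in $J:I$. The next of these conditions already fails.

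\begin{theorem}\label{coeff} Let $k$ be an algebraically closed field and let $\ell\geq3$. There are an (F-)rational local ring essentially of finite type over $k$, a prime $I$ of height one and analytic spread $\ell$, and a minimal reduction $J$ of $I$, such that
$$I^\ell\not\subseteq J\bigl(J+I^{(2)}+(J^2:I^2)\bigr).$$
In particular, $I^\ell\not\subseteq J\,\mathfrak a(I,J)$.
\end{theorem}

\begin{proof}[{\bf Proof}] Let $S=k[a_1,\dots,a_\ell,b]/(\Phi)$ be the homogeneous coordinate ring of a smooth hypersurface $T\subset\PP^\ell$ of degree $\ell$, with $\Phi$ monic in $b$. Let $\n=S_+$ and $\mathfrak j=(a_1,\dots,a_\ell)S$. Then $\omega_T=\cO_T(-1)$, and $\cO_T(j)$ is acyclic for $j\geq0$. We note that
\begin{equation}\label{lin}
\mathfrak j^2:\n^2\subseteq\n^2.
\end{equation}
Indeed, $S$ is free over $k[a_1,\dots,a_\ell]$ on $1,b,\dots,b^{\ell-1}$, and $\ell\geq3$. Suppose that $y=\lambda b+\sum\lambda_ia_i$ is a linear form with $y\n^2\subseteq\mathfrak j^2$. Multiplying by $a_1b$ shows that $\lambda=0$, and then multiplying by $b^2$ shows that $y=0$. This gives (\ref{lin}).

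Put $t=\ell-2$. Let $F_\bullet$ be the minimal graded free resolution of $k$ over $S$, and let $Z=\ker(F_t\to F_{t-1})$. Then $Z$ vanishes in degrees $\le t$. Moreover $H^i_\n(Z)=0$ for $i<\ell-1$, and $H^{\ell-1}_\n(Z)=k$ is concentrated in degree $0$. Consider the vector bundle $\cE=\widetilde Z^\vee(1-\ell)$ on $T$. By Serre duality, $H^i(T,\cE(j))$ is dual to $H^{\ell-1-i}(T,\widetilde Z(t-j))$. So for $i\geq1$ and $j\geq0$,
\begin{equation}\label{table}
H^i(T,\cE(j))=\begin{cases}k&\text{if }(i,j)=(1,t),\\0&\text{otherwise.}\end{cases}
\end{equation}

Let $M=\bigoplus_{j\geq0}H^0(T,\cE(j))$. It is the part of $Z^*(1-\ell)$ in nonnegative degrees, where $^*$ denotes the $S$-dual. The map $F_t^*\to Z^*$ is onto, since $\operatorname{Ext}^{\ell-1}_S(k,S)=0$, and $F_t^*$ is generated in degrees $\le-t$. Hence $Z^*(1-\ell)$ is generated in degrees $\le1$, and
\begin{equation}\label{gen}
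M_\ell=S_{\ell-1}M_1.
\end{equation}

The $a_i$ have no common zero on $T$, so they give an exact Koszul complex
$$0\to\cE\to\dots\to\cE(\ell-2)^{\binom\ell2}\to\cE(\ell-1)^\ell\to\cE(\ell)\to0.$$
By (\ref{table}), all terms other than $\cE(\ell-2)^{\binom\ell2}$ are acyclic. Breaking the complex into short exact sequences gives
$$M_\ell\Big/\sum a_iM_{\ell-1}\cong H^1(T,\cE(\ell-2))^{\binom\ell2}\neq0.$$
Fix $z\in M_\ell\setminus\sum a_iM_{\ell-1}$.

Let $X=\Spec_T\bigoplus_{j\geq0}\cO_T(j)$, with projection $\theta:X\to T$. This is the blowup of $\n$. It is smooth, $\cO_X$ is acyclic, and $H^0(X,\cO_X)=S$. The ideal $\cP=\n\cO_X=\mathfrak j\cO_X$ defines the zero section, and $H^0(X,\cP^j)=\n^j$. We have $H^0(X,\theta^*\cE)=M$. By (\ref{table}), the only nonzero higher cohomology of $\theta^*\cE$ is $H^1=k$, in degree $t$. A generator defines a graded extension
$$0\to\theta^*\cE\to\cG\xrightarrow{\ \epsilon\ }\cO_X\to0,$$
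whose connecting map $S\to H^1(X,\theta^*\cE)$ is onto. So $\cG$ is acyclic. Let $R$, $I$ and $J$ be given by Proposition~\ref{realize}. We have an exact sequence of graded $S$-modules
$$0\to M\to R_1\xrightarrow{\ \epsilon\ }S(-t).$$
Now $\n\subseteq\overline J=I$ and $M_1\subseteq H^0(X,\cP\cG)\subseteq I$. So $z\in I^\ell$ by (\ref{gen}).

Let $\mathfrak b=J+I^{(2)}+(J^2:I^2)$, a sum of three homogeneous ideals. The map $\epsilon$ sends their intersections with $R_1$ into $\mathfrak j\n$, $\n^2$ and $\mathfrak j^2:\n^2$, respectively. By (\ref{lin}), $\mathfrak b\cap R_1$ lies in the graded $S$-module $Q=\epsilon^{-1}(\n^2)$. Since $\ell-1-t=1$, we have $Q_{\ell-1}=M_{\ell-1}$. If $z\in J\mathfrak bR_\m$, then $uz\in\mathfrak jQ$ for some $u\in S\setminus\n$, by Remark~\ref{local}. Taking components of degree $\ell$ gives $z\in\sum a_iM_{\ell-1}$, a contradiction.
\end{proof}

\begin{remark} In an F-finite strongly F-regular local ring with infinite residue field, both conclusions of Theorem~\ref{regular} follow from Skoda's theorem for test ideals \cite{HT}, with coefficients in $\tau(I^{\ell-1})$. An F-finite Gorenstein F-rational ring is strongly F-regular. So in characteristic $p$ our counterexamples to those conclusions are necessarily not Gorenstein.
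\end{remark}

\begin{question} Do the conclusions of Theorem~\ref{regular} hold in every Gorenstein pseudo-rational local ring of positive or mixed characteristic?
\end{question}

\end{document}
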